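\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\title{A circle law for the Tutte roots of regular graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $d\geq3$ and every sequence of $d$-regular graphs
converging to the $d$-regular tree, the root distributions of the spanning
forest polynomials $T_G(x,1)$ converge weakly. The limit is an explicit measure
on the circle $|x|=d-1$. We also find the asymptotically optimal disc containing
the roots for graphs of large girth.

This solves the weak convergence problem of Ab\'ert and Hubai on the line $y=1$
of the Tutte plane. Their original problem, on the chromatic line $y=0$, remains
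open. There we show that every subsequential limit either obeys the same circle
law or has mass on both sides of the circle.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $N$ vertices. For $A\subseteq E$ let
$k(A)$ be the number of components of $(V,A)$, and put
\[
F_G(x,y)=\sum_{A\subseteq E}(x-1)^{k(A)}(y-1)^{|A|-N+k(A)}=(x-1)^{k(E)}T_G(x,y),
\]
where $T_G$ is the Tutte polynomial. For fixed $y$ this is a monic polynomial of
degree $N$ in $x$. We call the uniform distribution $\mu_{G,y}$ on its roots the
\emph{Tutte measure} of $G$ at $y$. At $y=0$ we get the chromatic polynomial,
since $\mathrm{ch}_G(q)=(-1)^NF_G(1-q,0)$. At $y=1$ we get the generating function
of spanning forests, known in statistical mechanics as the partition function of
the \emph{arboreal gas}.

Ab\'ert and Hubai \cite{AH} showed that the holomorphic moments of the chromatic
roots converge along every Benjamini-Schramm convergent sequence. Csikv\'ari and
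Frenkel \cite{CF} extended this to the Tutte polynomial. These moments do not
determine a measure in the plane, and weak convergence fails already for paths
and cycles. Ab\'ert and Hubai asked whether it holds for $d$-regular graphs with
girth tending to infinity, which would attach a canonical root distribution to the
$d$-regular tree $\mathbb{T}_d$. They also proposed extending their study to the
Tutte polynomial, with the number of forests as a test case.

Our main result answers their question for forests. Throughout the paper
\[
d\geq3\qquad\text{and}\qquad b=d-1 .
\]
Let $\nu_d$ be the probability measure on the circle $x=be^{i\varphi}$ given by
\[
d\nu_d=\frac{d(d-1)(1-\cos\varphi)}{|d-1-e^{i\varphi}|^2}\cdot\frac{d\varphi}{2\pi},
\]
and let
\[
U_d(x)=
\begin{cases}
\ln|x|-\frac{d-2}{2}\ln|1-1/x| & \text{if }|x|\geq b,\\[3pt]
\ln b-\frac{d-2}{2}\ln|1-x/b^2| & \text{if }|x|\leq b.
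\end{cases}
\]

\begin{theorem}
\label{circle}Let $(G_n)$ be a sequence of $d$-regular graphs that converges to
$\mathbb{T}_d$ in the Benjamini-Schramm sense. Then $\mu_{G_n,1}$ converges weakly
to $\nu_d$, and
\[
\frac{\ln|F_{G_n}(x,1)|}{|V(G_n)|}\longrightarrow U_d(x)\qquad\text{in }
L^1_{\mathrm{loc}}(\mathbb{C}).
\]
\end{theorem}

The graphs need not be random or expanding, and bipartite and non-bipartite
sequences have the same limit.

The closest earlier work is that of Bencs and Csikv\'ari \cite{BC}, who found the
limit $U_d(x)$ at real points $x\geq1$, for all $0\leq y\leq1$. They compare forests
with pseudo-forests, whose weighted count is a transform of the matching
polynomial. That transform has its roots on the circle $|x|=b$, by the theorem of
Heilmann and Lieb \cite{HL}. However, the comparison uses that all terms are
positive. At complex points the sum over forests cancels at an exponential rate,
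so a subexponential change in the terms could in principle change its growth rate. For
example, if $d=3$ and $x=-2$, the absolute values of the terms add up to about
$4.62^N$, while Theorem \ref{circle} implies that the sum itself is eventually
below $1.64^N$ in absolute value.

To capture this cancellation, we write $F_G(x,1)$ as an inner product of two
vectors indexed by families of disjoint cycles. The norm of one vector counts
cycles with weight $|x|^{-\ell}$, where $\ell$ is the length. The other vector
consists of the Fourier coefficients of the characteristic polynomial of a
Hermitian matrix with random phases. Both norms have the growth rate that we
need as soon as $|x|>b$. The maximum principle then determines the limit inside
the circle.

A local form of the same argument controls every single root, and does not need
regularity.

\begin{theorem}
\label{girth}Let $G$ have maximal degree at most $d$ and girth at least $g\geq3$, and
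let
\[
R=(d-1)\,g^{9/(g-1)} .
\]
Then all roots of $T_G(x,1)$ satisfy $|x|<R$. For all complex $x$ with $|x|>R$ we
have
\[
\left|\frac{\ln|F_G(x,1)|}{|V|}-\ln|x|+\left(\frac{|E|}{|V|}-1\right)
\ln\left|1-\frac1x\right|\right|\leq\frac2g\cdot\frac{(R/|x|)^g}{1-R/|x|}.
\]
\end{theorem}

Here $R\to d-1$ as $g\to\infty$, and Theorem \ref{circle} shows that $d-1$ cannot be
replaced by a smaller number. A root bound linear in $d$ for the forest
polynomial was given by Jenssen, Patel and Regts \cite{JPR}. For chromatic roots
such bounds go back to Sokal \cite{sokal}; see Bencs and Regts \cite{BR} for recent
constants.

The circle is stable when we leave the line $y=1$.

\begin{theorem}
\label{stable}For every $d\geq3$ and $\varepsilon>0$ there are $\delta>0$ and $g$ such
that every graph $G$ of maximal degree at most $d$ and girth at least $g$ satisfies
\[
T_G(x,y)\neq0\qquad\text{for }|x|\geq(1+\varepsilon)(d-1),\quad|y-1|\leq\delta .
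\]
If $G_n$ is $d$-regular with girth tending to infinity, and $y_n\in[0,1]$ tends to $1$
at any rate, then $\mu_{G_n,y_n}$ converges weakly to $\nu_d$.
\end{theorem}

We have not been able to reach $y=0$. What we can prove there is a dichotomy.

\begin{proposition}
\label{chromatic}Let $(G_n)$ be as in Theorem \ref{circle}, and let $\mu$ be a
subsequential weak limit of the distributions of the chromatic roots of $G_n$. Then
either $\mu$ is the image of $\nu_d$ under $q=1-x$, or $\mu$ gives positive mass to both
$\{|q-1|<d-1\}$ and $\{|q-1|>d-1\}$.
\end{proposition}

So a positive answer to the following would solve the original problem of
\cite{AH} and identify the limit.

\begin{problem}
Let $G_n$ be $d$-regular with girth tending to infinity, and let $\varepsilon>0$. Is the
number of chromatic roots of $G_n$ with $|q-1|>d-1+\varepsilon$ always $o(|V(G_n)|)$?
\end{problem}

The obstacle can be seen in Lemma \ref{expansion}. Connected subgraphs with more
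than one cycle enter the expansion with powers of $y-1$. We estimate these terms
in absolute value, and at $y=0$ that is too wasteful.

\section{Preliminaries}

A sequence $(G_n)$ of $d$-regular graphs \emph{converges to $\mathbb{T}_d$} if for
every $\ell$ the number of cycles of length $\ell$ in $G_n$ is $o(|V(G_n)|)$. This
is Benjamini-Schramm convergence to the tree. It holds in particular if the girth
tends to infinity. A component with at most $\ell$ vertices contains a cycle of
length at most $\ell$, so such graphs have $o(|V(G_n)|)$ components.

We use the following result of Bencs and Csikv\'ari \cite[Theorem 1.3]{BC}.

\begin{lemma}
\label{real}Let $(G_n)$ be $d$-regular and converge to $\mathbb{T}_d$. Then for all real
$x\geq1$ and $0\leq y\leq1$,
\[
\lim_{n\to\infty}\frac{\ln T_{G_n}(x,y)}{|V(G_n)|}=U_d(x).
\]
\end{lemma}

The coefficients of $T_G$ are nonnegative, so $T_G(x,0)\leq T_G(x,y)\leq T_G(x,1)$ in
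this range. Hence Lemma \ref{real} also holds when $y\in[0,1]$ depends on $n$.

The \emph{potential} of a compactly supported probability measure $\mu$ on
$\mathbb{C}$ is
\[
u_\mu(x)=\int\ln|x-\zeta|\,d\mu(\zeta).
\]
Thus the potential of $\mu_{G,y}$ is $N^{-1}\ln|F_G(x,y)|$. We need some standard facts;
see \cite{ransford} for background. The function $u_\mu$ is subharmonic and its
distributional Laplacian is $2\pi\mu$. So its values almost everywhere determine
$\mu$, and it is harmonic on an open set if and only if that set has no mass. If
$\mu_n\to\mu$ weakly and the supports are uniformly bounded, then
\begin{equation}
u_{\mu_n}\to u_\mu\text{ in }L^1_{\mathrm{loc}},\qquad
\limsup_{n\to\infty}u_{\mu_n}(x)\leq u_\mu(x)\text{ for all }x.\label{descent}
\end{equation}
Both statements follow by truncating the logarithm from below.

\begin{lemma}
\label{upper}In this situation, let $h$ be continuous on an open set $\Omega$. If
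$\limsup u_{\mu_n}\leq h$ on $\Omega$, then $u_\mu\leq h$ on $\Omega$.
\end{lemma}

\noindent\textbf{Proof.} A subsequence converges to $u_\mu$ almost everywhere, so
$u_\mu\leq h$ almost everywhere on $\Omega$. Now use the sub-mean value inequality on
discs with radius tending to $0$. $\square$

\begin{lemma}
\label{potential}The measure $\nu_d$ has total mass $1$, and its potential equals $U_d$
off the circle $|x|=b$.
\end{lemma}

\noindent\textbf{Proof.} The density of $\nu_d$ with respect to $d\varphi/2\pi$ equals
\[
\frac d2-\frac{d-2}2\cdot\frac{b^2-1}{|b-e^{i\varphi}|^2}
=1-\frac{d-2}2\sum_{k\neq0}b^{-|k|}e^{ik\varphi}.
\]
Expand $\ln|x-\zeta|$ in powers of $\zeta/x$ or $x/\zeta$ and integrate term by term.
$\square$\bigskip

The two formulas defining $U_d$ agree on the circle, so $U_d$ is continuous.

Finally, we recall the spectral theory of the tree \cite{kesten,mckay}. The adjacency
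operator of a finite or infinite tree with degrees at most $d$ has norm at most
$2\sqrt b$. The spectral measure $\rho_d$ of $\mathbb{T}_d$ at a vertex satisfies
\[
\int\frac{d\rho_d(t)}{\lambda-t}=\frac s{s^2-1}\qquad\text{for }
\lambda=s+\frac bs,\quad|s|>\sqrt b.
\]
Integrating in $s$ and comparing the two sides at infinity gives
\begin{equation}
\int\ln|\lambda-t|\,d\rho_d(t)=\ln|s|-\frac{d-2}2\ln|1-s^{-2}|.\label{km}
\end{equation}

\section{Expressing the Tutte polynomial from matchings}

In this section we write $F_G$ as a matching polynomial with correction terms
coming from cycles. The device of counting a tree as its vertices minus its edges
is used by Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS} and by
Bencs and Csikv\'ari \cite{BC}. The part of our expansion that involves no cycles is
the polynomial $R_G$ of \cite{BC}.\bigskip

\noindent\textbf{Tilings.} A \emph{core} is a connected subgraph $K$ of $G$ with all
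degrees at least $2$. Its \emph{rank} is $\beta(K)=|E(K)|-|V(K)|+1$, so the cores of
rank $1$ are the cycles. A \emph{tile} is a vertex, an edge or a core. Let $d_v$ be
the degree of $v$ in $G$. A vertex $v$ has weight $x-1+d_v$, an edge has weight $-x$,
and a core has weight
\[
w(K)=
\begin{cases}
(x-1)(y-1)-2 & \text{if }\beta(K)=1,\\
(x-1)(y-1)^{\beta(K)} & \text{if }\beta(K)\geq2.
\end{cases}
\]
A \emph{tiling} of $S\subseteq V$ is a set of tiles whose vertex sets partition $S$. Its
weight is the product of the weights of its tiles. Let $Z(S)$ be the total weight
of the tilings of $S$, so that $Z(\emptyset)=1$. The degrees $d_v$ are always taken in
$G$. For a subgraph $K$ we abbreviate $S\setminus V(K)$ to $S\setminus K$.

\begin{lemma}
\label{expansion}We have $F_G(x,y)=Z(V)$.
\end{lemma}

\noindent\textbf{Proof.} Put $z=x-1$. For $W\subseteq V$, a \emph{$W$-forest} is a spanning
forest with at most one vertex of $W$ in each tree. Give it weight $z^j$, where $j$
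is the number of trees that avoid $W$. Let $\Phi(W)$ be the total weight of the
$W$-forests.

\noindent\textbf{Claim 1.} $\Phi(W)$ is the value of $Z(V\setminus W)$ at $y=1$.

Let $L$ be the Laplacian of $G$. By the all minors matrix tree theorem
\cite{chaiken}, the principal minor of $L$ on $V\setminus X$ counts the spanning forests
with exactly one vertex of $X$ in each tree. So the principal minor of $zI+L$ on
$V\setminus X$ counts rooted spanning forests whose set of roots contains $X$, with a
factor $z$ for each root outside $X$. Consider
\begin{equation}
\sum_M(-z)^{|M|}\det(zI+L)[V\setminus(W\cup V(M))],\label{detsum}
\end{equation}
where $M$ runs over the matchings of $G-W$.

Adding $M$ to the rooted forest gives a $W$-forest in which every tree avoiding $W$
has exactly one mark. The mark is either a vertex, of weight $z$, or an edge, of
weight $-z$. This correspondence is a bijection. A tree has one more vertex than
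edges, so (\ref{detsum}) equals $\Phi(W)$.

Now expand the determinants in (\ref{detsum}) over permutations. A fixed point $v$
contributes $z+d_v$. A transposition along an edge contributes $-1$, which combines
with the option of putting the edge in $M$ to give $-1-z=-x$. A cycle of length
$\ell\geq3$ contributes $(-1)^{\ell-1}(-1)^\ell=-1$ in each of its two directions. These
are the tile weights at $y=1$, and the claim follows.

\noindent\textbf{Claim 2.} We have
\[
F_G(x,y)=\sum_{\{K_1,\ldots,K_r\}}\Phi\bigl(V(K_1)\cup\cdots\cup V(K_r)\bigr)
\prod_{i=1}^rz(y-1)^{\beta(K_i)},
\]
where the sum is over all families of vertex-disjoint cores.

Indeed, repeatedly deleting leaves reduces each component of $(V,A)$ that is not a
tree to a core of the same rank. If $W$ is the union of the vertex sets of these
cores, the other edges of $A$ form a $W$-forest. Conversely, disjoint cores together
with such a forest determine $A$.

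Substituting Claim 1 into Claim 2 and adding the two contributions of each cycle
proves the lemma. $\square$\bigskip

Splitting the tilings according to the tile that contains $v\in S$ gives
\begin{equation}
Z(S)=(x-1+d_v)Z(S-v)-x\sum_{\substack{u\in S\\u\sim v}}Z(S-v-u)
+\sum_{\substack{K\subseteq G[S]\\v\in V(K)}}w(K)Z(S\setminus K),\label{rec}
\end{equation}
where $K$ runs over cores.

Next, give each edge $uv$ an independent uniform random phase
$\omega_{uv}=\overline{\omega_{vu}}$ on the unit circle. Let $A_\omega$ be the Hermitian
matrix with these entries on the edges and zeros elsewhere. As in the theorem of
Godsil and Gutman \cite{GG}, the mean of $\det(\lambda I-A_\omega)$ is the matching
polynomial
\[
m_G(\lambda)=\sum_M(-1)^{|M|}\lambda^{N-2|M|}.
\]
We will use all the Fourier coefficients of this determinant.

\begin{theorem}
\label{parseval}Let $G$ be $d$-regular on $N$ vertices, with $c_\ell$ cycles of length
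$\ell$. Let $x=s^2\neq0$ and $\lambda=s+b/s$. Then
\[
|F_G(x,1)|^2\leq|x|^N\exp\Bigl(2\sum_{\ell\geq3}c_\ell|x|^{-\ell}\Bigr)\,
\mathbb{E}\,|\det(\lambda I-A_\omega)|^2.
\]
\end{theorem}

\noindent\textbf{Proof.} Let $\mathcal{C}$ run over the families of vertex-disjoint directed
cycles of length at least $3$. Write $|\mathcal{C}|$ for the number of cycles in the family
and $\ell(\mathcal{C})$ for their total length. Every vertex tile has weight
$x+b=s\lambda$ and every edge tile has weight $-s^2$. So Lemma \ref{expansion} gives
\begin{equation}
F_G(x,1)=s^N\sum_{\mathcal{C}}(-1)^{|\mathcal{C}|}s^{-\ell(\mathcal{C})}
m_{G-V(\mathcal{C})}(\lambda).\label{inner}
\end{equation}
On the other hand, expansion over permutations gives
\[
\det(\lambda I-A_\omega)=\sum_{\mathcal{C}}(-1)^{|\mathcal{C}|}\omega(\mathcal{C})\,
m_{G-V(\mathcal{C})}(\lambda),
\]
where $\omega(\mathcal{C})$ is the product of the phases along the directed edges of
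$\mathcal{C}$. Each edge has exponent $-1$, $0$ or $1$ in $\omega(\mathcal{C})$, and these exponents
determine $\mathcal{C}$. Hence the functions $\omega(\mathcal{C})$ are orthonormal, and
\[
\sum_{\mathcal{C}}|m_{G-V(\mathcal{C})}(\lambda)|^2=\mathbb{E}\,|\det(\lambda I-A_\omega)|^2.
\]
Dropping the disjointness condition, we also have
\[
\sum_{\mathcal{C}}|s|^{-2\ell(\mathcal{C})}\leq\prod_{\ell\geq3}(1+|x|^{-\ell})^{2c_\ell}
\leq\exp\Bigl(2\sum_{\ell\geq3}c_\ell|x|^{-\ell}\Bigr).
\]
The Cauchy-Schwarz inequality applied to (\ref{inner}) finishes the proof. $\square$

\section{Convergence of Tutte measures}

This section contains the proofs of Theorem \ref{circle} and Proposition
\ref{chromatic}. Both rest on the fact that a limit measure cannot leave the circle
on one side only.

\begin{lemma}
\label{rigid}Let $(G_n)$ be $d$-regular and converge to $\mathbb{T}_d$, and let
$y_n\in[0,1]$. Suppose that the measures $\mu_{G_n,y_n}$ have uniformly bounded supports
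and converge weakly to $\mu$. Then $u_\mu=U_d$ on $(1,\infty)$. If one of the sets
$\{|x|>b\}$ and $\{|x|<b\}$ has $\mu$-measure zero, then $\mu=\nu_d$.
\end{lemma}

\noindent\textbf{Proof.} Write $u=u_\mu$, and let $u_n$ be the potential of $\mu_{G_n,y_n}$.
Since $G_n$ has $o(|V(G_n)|)$ components, Lemma \ref{real} gives $u_n(x)\to U_d(x)$ for
real $x>1$. By (\ref{descent}) we get $u\geq U_d$ on $(1,\infty)$. The inequality
$|T_G(x,y)|\leq T_G(|x|,y)$ gives $\limsup u_n(x)\leq U_d(|x|)$ for $|x|>1$. By Lemma
\ref{upper}, $u(x)\leq U_d(|x|)$ there. So $u=U_d$ on $(1,\infty)$.

Let $\Omega$ be the one of the two sets that has no mass, and let $\Omega'$ be the other.
As $b\geq2$, each of them contains a subinterval of $(1,\infty)$. On $\Omega$, the function
$u-U_d$ is harmonic and invariant under complex conjugation, and it vanishes on a
real interval. Both of its partial derivatives therefore vanish on that interval.
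Its complex gradient is holomorphic and $\Omega$ is connected, so $u=U_d$ on $\Omega$.

We claim that $u\leq U_d$ on the circle. Let $|x|=b$. If $\Omega$ is the exterior, then
$|x-\zeta|\leq|rx-\zeta|$ for all $r>1$ and $|\zeta|\leq b$, and so
\[
u(x)\leq u(rx)=U_d(rx).
\]
If $\Omega$ is the interior, then $r|x-\zeta|\leq|rx-\zeta|$ for all $0<r<1$ and
$|\zeta|\geq b$, and so
\[
u(x)+\ln r\leq u(rx)=U_d(rx).
\]
In both cases the claim follows by letting $r\to1$.

The function $u-U_d$ is upper semicontinuous on $\mathbb{C}$, tends to $0$ at infinity and
is subharmonic on $\Omega'$. By the maximum principle it is at most $0$ on $\Omega'$. It
attains the value $0$ in $\Omega'$, so it vanishes there. Thus $u=U_d$ almost everywhere,
and Lemma \ref{potential} gives $\mu=\nu_d$. $\square$\bigskip

\begingroup
\def\thetheorem{\ref{circle}}
\begin{theorem}
Let $(G_n)$ be a sequence of $d$-regular graphs that converges to $\mathbb{T}_d$ in the
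Benjamini-Schramm sense. Then $\mu_{G_n,1}$ converges weakly to $\nu_d$, and
\[
\frac{\ln|F_{G_n}(x,1)|}{|V(G_n)|}\longrightarrow U_d(x)\qquad\text{in }
L^1_{\mathrm{loc}}(\mathbb{C}).
\]
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} The roots are uniformly bounded by the case $g=3$ of Theorem
\ref{girth}, whose proof does not use this section. By compactness and
(\ref{descent}), it suffices to show that every subsequential limit $\mu$ equals $\nu_d$.

Let $N_n=|V(G_n)|$. Fix $x$ with $|x|>b$, and choose $s$ and $\lambda$ as in Theorem
\ref{parseval}. We have $c_\ell(G_n)\leq N_nb^\ell$, and $c_\ell(G_n)/N_n\to0$ for each
$\ell$. By dominated convergence,
\[
\frac1{N_n}\sum_{\ell\geq3}c_\ell(G_n)|x|^{-\ell}\longrightarrow0.
\]

Choose phases $\omega_n$ on $G_n$ that maximize $|\det(\lambda I-A_{\omega_n})|$. A closed walk
in a tree crosses every edge equally often in the two directions, so the product
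of the phases along it is $1$. For fixed $k$, all but $o(N_n)$ vertices of $G_n$ have a
tree as their $k$-ball. It follows that
\[
\frac1{N_n}\operatorname{tr}A_{\omega_n}^k\longrightarrow\int t^k\,d\rho_d(t).
\]
The eigenvalues of $A_{\omega_n}$ lie in the real interval $[-d,d]$, so their distributions
converge weakly to $\rho_d$. By (\ref{descent}) and (\ref{km}),
\[
\limsup_{n\to\infty}\frac{\ln|\det(\lambda I-A_{\omega_n})|}{N_n}
\leq\frac12\ln|x|-\frac{d-2}2\ln\left|1-\frac1x\right|.
\]
Theorem \ref{parseval} now yields
\[
\limsup_{n\to\infty}\frac{\ln|F_{G_n}(x,1)|}{N_n}\leq U_d(x)\qquad(|x|>b).
\]

By Lemma \ref{upper}, the subharmonic function $u_\mu-U_d$ is at most $0$ on $\{|x|>b\}$.
By the first part of Lemma \ref{rigid} it vanishes on $(b,\infty)$, so by the maximum
principle it vanishes on the whole exterior. Hence the exterior has no mass, and
the second part of Lemma \ref{rigid} gives $\mu=\nu_d$. $\square$\bigskip

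\noindent\textbf{Proof of Proposition \ref{chromatic}.} By Sokal's theorem \cite{sokal}, all
chromatic roots of $G_n$ have absolute value less than $8d$. So Lemma \ref{rigid}
applies with $y_n=0$. The substitution $q=1-x$ gives the statement. $\square$\bigskip

\noindent\textbf{Remark.} The proof of Lemma \ref{potential} gives
$\int x^k\,d\nu_d=1-d/2$ for all $k\geq1$. Hence $\int(1-x)^k\,d\nu_d=d/2$, which agrees with
the limiting chromatic moments found in \cite{AH}.

\section{Graphs of large girth}

Here we prove Theorems \ref{girth} and \ref{stable}. We adapt Godsil's path tree proof
\cite{godsil} of the Heilmann-Lieb theorem. The cores act as a small complex
potential on the path tree. The resulting $\ell^2$ estimate in turn shows that the
potential is small at the next step of the induction.

Let $G$ have maximal degree at most $d$ and girth at least $g$. Fix $y$, fix $x=s^2$
with $|x|>b$, and put
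\[
\theta=\frac b{|x|},\qquad\lambda=s+\frac bs,\qquad\eta=|s|\,(1-\sqrt\theta)^2.
\]
The identity
\[
\lambda-2\sqrt b\cos\alpha=s\Bigl(1-\frac{\sqrt b\,e^{i\alpha}}s\Bigr)
\Bigl(1-\frac{\sqrt b\,e^{-i\alpha}}s\Bigr)
\]
shows that $\lambda$ has distance at least $\eta$ from $[-2\sqrt b,2\sqrt b]$.

For a path $P$ let $|P|$ be its number of vertices. A single vertex counts as a path.
Call $S\subseteq V$ \emph{good} if $Z(S)\neq0$ and, for every $v\in S$,
\begin{equation}
\sum_P|x|^{|P|}\,|Z(S\setminus P)|^2\leq\frac4{\eta^2}|Z(S)|^2,\label{good}
\end{equation}
where $P$ runs over the paths of $G[S]$ starting at $v$. The empty set is good. If
$v\in S$ and $Z(S-v)\neq0$, let
\[
\sigma(S,v)=\frac1{s\,Z(S-v)}\sum_{\substack{K\subseteq G[S]\\v\in V(K)}}w(K)Z(S\setminus K),
\]
where $K$ runs over cores.

\begin{lemma}
\label{tree}Suppose that all proper subsets of $S$ are good, and that
$|\sigma(S',u)|\leq\eta/2$ whenever $u\in S'\subseteq S$. Then $S$ is good.
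\end{lemma}

\noindent\textbf{Proof.} Put $Y(S')=s^{-|S'|}Z(S')$. For $u\in S'\subseteq S$, the recursion
(\ref{rec}) becomes
\begin{equation}
Y(S')=\Bigl(\lambda-\frac{d-d_u}s+\sigma(S',u)\Bigr)Y(S'-u)
-\sum_{\substack{u'\in S'\\u'\sim u}}Y(S'-u-u').\label{recY}
\end{equation}

Fix $v\in S$. The paths of $G[S]$ starting at $v$ form a rooted tree, in which the
children of a path are its extensions by one vertex. To each path with last vertex
$u$, attach $d-d_u$ further children, each of them the root of an infinite $b$-ary
tree. The resulting tree has degrees at most $d$. So its adjacency operator $A$ is
self-adjoint with spectrum in $[-2\sqrt b,2\sqrt b]$.

For a path $P$ with last vertex $u$, let $S'=(S\setminus P)\cup\{u\}$ and put
\[
\psi(P)=Y(S\setminus P),\qquad\Sigma(P)=\sigma(S',u).
\]
On the trees attached to $P$ let $\Sigma=0$, and let $\psi=s^{-j}\psi(P)$ at distance $j$ from
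$P$. Then $\psi$ is square summable, since $b<|s|^2$.

We compute $(\lambda+\Sigma-A)\psi$. It vanishes on the attached trees, because
$\lambda=s+b/s$. At a path $P$ other than the root, (\ref{recY}) shows that it equals
$Y(S')$ minus the value of $\psi$ at the parent of $P$. This difference is $0$. At the
root it equals $Y(S)$. Therefore
\[
|Y(S)|=\|(\lambda+\Sigma-A)\psi\|\geq\eta\|\psi\|-\frac\eta2\|\psi\|=\frac\eta2\|\psi\|.
\]
This implies (\ref{good}). It also implies $Z(S)\neq0$, since $\psi$ takes the nonzero
value $Y(S-v)$ at the root. $\square$\bigskip

Choose $a\geq1$ with $a^2\theta<1$, and for $k\geq1$ put
\[
M_k=\frac{2\,(a^2\theta)^{k/2}}{\eta\sqrt{b\,(1-a^2\theta)}}.
\]
Suppose that $S$ is good and that $u\in S$ has a neighbor outside $S$. Then at most
$b^{j-1}$ paths of $G[S]$ with $j$ vertices start at $u$. So (\ref{good}) and the
Cauchy-Schwarz inequality give
\begin{equation}
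\sum_{|P|\geq k}a^{|P|}\,|Z(S\setminus P)|
\leq\frac2\eta|Z(S)|\Bigl(\sum_{j\geq k}\frac{b^{j-1}a^{2j}}{|x|^j}\Bigr)^{1/2}
=M_k|Z(S)|,\label{paths}
\end{equation}
where the sum is over the paths of $G[S]$ starting at $u$.

\begin{lemma}
\label{cores}Suppose that $|y-1|\leq\delta$ and
\begin{equation}
1+\delta(1+dM_1)\leq a^{1/d}.\label{small}
\end{equation}
Let $v\in S$, and suppose that all subsets of $S-v$ are good. Then
\[
|\sigma(S,v)|\leq\frac{d+\delta ad^2|x-1|}{|s|}\,M_{g-1}.
\]
\end{lemma}

\noindent\textbf{Proof.} A directed cycle through $v$ consists of $v$ and a path in $G[S-v]$
that starts at a neighbor of $v$ and has at least $g-1$ vertices. Summing over the
undirected cycles $K$ of $G[S]$ through $v$ and using (\ref{paths}), we get
\[
\sum_K2\,|Z(S\setminus K)|\leq dM_{g-1}|Z(S-v)|.
\]
This accounts for the term $-2$ in the weight of a cycle, and finishes the proof if
$\delta=0$. For $\delta>0$ it remains to show that
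\begin{equation}
\sum_K\delta^{\beta(K)}|Z(S\setminus K)|\leq\delta ad^2M_{g-1}|Z(S-v)|,\label{allcores}
\end{equation}
where $K$ now runs over all cores of $G[S]$ through $v$.

We build a core one ear at a time. Let $v\in W\subseteq S$, and let $H$ be a set of edges
of $G[S]$, each with an endpoint in $W$. Call an edge set
$B\subseteq H\cup E(G[S\setminus W])$ \emph{admissible} for $(W,H)$ if every component of $B$
meets $W$, and every vertex of $V(B)\setminus W$ has degree at least $2$ in $B$. Here $V(B)$
is the set of endpoints of the edges in $B$. Put
\[
\Lambda(W,H)=\sum_{B\text{ admissible}}\delta^{|B|-|V(B)\setminus W|}\,
\bigl|Z\bigl(S\setminus(W\cup V(B))\bigr)\bigr|.
\]

\noindent\textbf{Claim.} We have $\Lambda(W,H)\leq a^{|H|/d}\,|Z(S\setminus W)|$.

We use induction on the number of edges in $H\cup E(G[S\setminus W])$. If $H$ is empty,
only the empty set is admissible and the claim holds. Otherwise fix $e\in H$. The
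sets $B$ that do not contain $e$ contribute $\Lambda(W,H-e)$. If both ends of $e$ lie in
$W$, the sets that contain $e$ contribute $\delta\Lambda(W,H-e)$.

Suppose now that $e\in B$ has an end $u\notin W$. Cross $e$ to $u$ and continue along $B$
without backtracking, using a fixed rule to make choices. Stop on the first edge
$f$ that leads to $W$ or to a vertex already visited. The degree condition ensures
that we can continue until this happens. We obtain a path $P$ of $G[S\setminus W]$
starting at $u$, and there are at most $d$ possibilities for $f$ once $P$ is given.

Delete $e$, $f$ and the edges of $P$ from $B$. These are $|P|+1$ edges, all with both
ends in $W'=W\cup V(P)$. What remains is admissible for $(W',H')$, where $H'$ is obtained
from $H$ by adding the edges of $G[S\setminus W]$ that meet $P$ and then removing the
deleted edges. The exponent of $\delta$ drops by one, and
\[
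|H'|\leq|H|-1+d|P|.
\]
By induction and (\ref{paths}), the sets containing $e$ contribute at most
\[
\delta d\,a^{(|H|-1)/d}\sum_Pa^{|P|}\,|Z((S\setminus W)\setminus P)|
\leq\delta dM_1\,a^{(|H|-1)/d}\,|Z(S\setminus W)|.
\]
In all cases we get
\[
\Lambda(W,H)\leq\bigl(1+\delta(1+dM_1)\bigr)a^{(|H|-1)/d}\,|Z(S\setminus W)|,
\]
and (\ref{small}) proves the claim.

To prove (\ref{allcores}), let $W=\{v\}$ and let $H$ consist of the edges of $G[S]$ at $v$.
The edge set of a core $K$ through $v$ is admissible, with exponent $\beta(K)$. It contains
one of the at most $d$ edges $e\in H$. Remove the first ear as above. This ear has
$|P|+1$ edges on $|P|+1$ vertices, so it contains a cycle, and hence $|P|\geq g-1$. We
may therefore use $M_{g-1}$ in place of $M_1$ for this step. Since
$a^{(|H|-1)/d}\leq a$, summing over $e$ gives (\ref{allcores}). $\square$\bigskip

By induction on $|S|$, Lemmas \ref{tree} and \ref{cores} show that all subsets of $V$ are
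good, provided that $|y-1|\leq\delta$, that (\ref{small}) holds, and that
\begin{equation}
\frac{d+\delta ad^2|x-1|}{|s|}\,M_{g-1}\leq\frac\eta2.\label{criterion}
\end{equation}
Under these conditions Lemma \ref{expansion} gives $F_G(x,y)=Z(V)\neq0$.\bigskip

\begingroup
\def\thetheorem{\ref{girth}}
\begin{theorem}
Let $G$ have maximal degree at most $d$ and girth at least $g\geq3$, and let
$R=(d-1)g^{9/(g-1)}$. Then all roots of $T_G(x,1)$ satisfy $|x|<R$. For all complex $x$
with $|x|>R$ we have
\[
\left|\frac{\ln|F_G(x,1)|}{|V|}-\ln|x|+\left(\frac{|E|}{|V|}-1\right)
\ln\left|1-\frac1x\right|\right|\leq\frac2g\cdot\frac{(R/|x|)^g}{1-R/|x|}.
\]
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} Take $y=1$, $\delta=0$ and $a=1$, so that (\ref{small}) holds. Since
$2d/b\leq3$, condition (\ref{criterion}) follows from
\[
\frac{36\,\theta^g}{1-\theta}\leq\eta^4.
\]
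Write $\theta=e^{-\tau}$. Then
\[
\eta=4\sqrt b\,\sinh^2(\tau/4)\geq\frac{\sqrt b\,\tau^2}4\qquad\text{and}\qquad
\frac{\theta^g}{1-\theta}=\frac{e^{-\tau(g-1)}}{e^\tau-1}\leq\frac{e^{-\tau(g-1)}}\tau.
\]
As $b\geq2$, it is enough to have $\tau^9e^{\tau(g-1)}\geq2304$. If $|x|\geq R$, then
$\tau\geq9\ln g/(g-1)$, and so
\[
\tau^9e^{\tau(g-1)}\geq(\tau g)^9\geq9^9.
\]
This proves the bound on the roots.

The estimate follows by the moment argument of \cite{AH}. Put $t=1/x$. Every set of
fewer than $g$ edges is a forest, so
\[
\frac{F_G(x,1)}{x^N}=(1-t)^{N-|E|}\sum_{A\text{ forest}}t^{|A|}(1-t)^{|E|-|A|}
=(1-t)^{N-|E|}\bigl(1+O(t^g)\bigr)
\]
as $t\to0$. Taking logarithms shows that $\int\zeta^k\,d\mu_{G,1}(\zeta)=1-|E|/N$ for
$1\leq k<g$. Hence the left side of the required inequality is at most
\[
\sum_{k\geq g}\frac1{k|x|^k}\left|\int\zeta^k\,d\mu_{G,1}(\zeta)-1+\frac{|E|}N\right|
\leq\sum_{k\geq g}\frac{2R^k}{k|x|^k}\leq\frac2g\cdot\frac{(R/|x|)^g}{1-R/|x|}.\quad\square
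\]

\noindent\textbf{Proof of Theorem \ref{stable}.} Put $\theta_0=1/(1+\varepsilon)$,
$a=\theta_0^{-1/4}$ and $c=(1-\sqrt{\theta_0})^2$. For $|x|\geq(1+\varepsilon)b$ we have
$a^2\theta\leq\sqrt{\theta_0}$ and $\eta\geq c|s|$. So $M_k\leq C\theta_0^{k/4}$, where $C$ depends
only on $d$ and $\varepsilon$. Since $a>1$, we can choose $0<\delta\leq1$ such that (\ref{small})
holds for all these $x$. The left side of (\ref{criterion}), divided by $\eta$, is at most
\[
\frac{d+2ad^2|x|}{c|x|}\,M_{g-1}\leq\frac{d+2ad^2}c\,C\theta_0^{(g-1)/4}.
\]
This is at most $1/2$ when $g$ is large in terms of $d$ and $\varepsilon$, which proves the
first statement.

For the second statement, fix $\varepsilon>0$. For all large $n$, the first statement shows
that $\mu_{G_n,y_n}$ is supported in $|x|\leq(1+\varepsilon)b$. So the supports are uniformly
bounded and every subsequential limit is supported in $|x|\leq b$. By Lemma
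\ref{rigid}, every such limit equals $\nu_d$. $\square$

\begin{thebibliography}{99}

\bibitem{AH} M. Ab\'ert and T. Hubai, Benjamini-Schramm convergence and the
distribution of chromatic roots for sparse graphs, Combinatorica 35 (2015),
127--151.

\bibitem{BC} F. Bencs and P. Csikv\'ari, Evaluations of Tutte polynomials of regular
graphs, J. Combin. Theory Ser. B 157 (2022), 500--523; arXiv:2105.06798.

\bibitem{BR} F. Bencs and G. Regts, Improved bounds on the zeros of the chromatic
polynomial of graphs and claw-free graphs, arXiv:2505.04366.

\bibitem{CJSSS} S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and
A. Sportiello, Fermionic field theory for trees and forests, Phys. Rev. Lett. 93
(2004), 080601.

\bibitem{chaiken} S. Chaiken, A combinatorial proof of the all minors matrix tree
theorem, SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.

\bibitem{CF} P. Csikv\'ari and P. E. Frenkel, Benjamini-Schramm continuity of root
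moments of graph polynomials, European J. Combin. 52 (2016), 302--320.

\bibitem{godsil} C. D. Godsil, Matchings and walks in graphs, J. Graph Theory 5
(1981), 285--297.

\bibitem{GG} C. D. Godsil and I. Gutman, On the matching polynomial of a graph, in:
Algebraic Methods in Graph Theory (Szeged, 1978), North-Holland, 1981, 241--249.

\bibitem{HL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, Comm.
Math. Phys. 25 (1972), 190--232.

\bibitem{JPR} M. Jenssen, V. Patel and G. Regts, Improved bounds for the zeros of the
chromatic polynomial via Whitney's Broken Circuit Theorem, J. Combin. Theory
Ser. B 169 (2024), 233--252.

\bibitem{kesten} H. Kesten, Symmetric random walks on groups, Trans. Amer. Math.
Soc. 92 (1959), 336--354.

\bibitem{mckay} B. D. McKay, The expected eigenvalue distribution of a large regular
graph, Linear Algebra Appl. 40 (1981), 203--216.

\bibitem{ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge
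University Press, 1995.

\bibitem{sokal} A. D. Sokal, Bounds on the complex zeros of (di)chromatic polynomials
and Potts-model partition functions, Combin. Probab. Comput. 10 (2001), 41--77.

\end{thebibliography}

\end{document}
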